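# Rigidity of ovoidal Buekenhout–Metz unitals, and the feet of Buekenhout–Tits unitals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $q>2$ we prove that every embedding of an ovoidal Buekenhout–Metz unital of order $q$, regarded as an abstract design, in a projective plane over any field is the standard one. No classification of ovoids of even order is needed. In particular, the Buekenhout–Tits design embeds uniquely in $\mathrm{PG}(2,q^2)$, and all its automorphisms are induced by collineations. We also count, for every affine point off a Buekenhout–Tits unital, the lines containing three or four of its feet. The first count is exact; the second is exact for one class of points and asymptotic for the rest.

## 1. Known and new results

A *unital* in $\mathrm{PG}(2,q^2)$ is a set $U$ of $q^3+1$ points meeting every line in $1$ or $q+1$ points. Its intersections with the secant lines are the *blocks* of a $2$-$(q^3+1,q+1,1)$ design. The *feet* of a point $P\notin U$ are the $q+1$ points of $U$ whose tangents pass through $P$.

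All known unitals in $\mathrm{PG}(2,q^2)$ are *ovoidal Buekenhout–Metz unitals*: in the Bruck–Bose representation they are cones over ovoids of $\mathrm{PG}(3,q)$ (see [2]). An elliptic quadric gives an *orthogonal* Buekenhout–Metz unital; this class includes the Hermitian unitals. A Tits ovoid gives a *Buekenhout–Tits unital*.

### Previous results

Building on Ebert [5], Faulkner and Van de Voorde [6] proved three theorems on Buekenhout–Tits unitals of order $q=2^n$, with $n\ge3$ odd.

1. All of them are projectively equivalent.
2. Their stabiliser in $\mathrm{P\Gamma L}(3,q^2)$ is an explicit group of order $2nq^2$.
3. A line contains at most four feet of an affine point off the unital. Each of $0,1,2,3,4$ occurs for *some* point and line.

The first two theorems concern the unital together with its given plane. For the abstract design, the following was known.

- O'Nan [12] determined the automorphisms of the Hermitian unital.
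- Korchmáros, Siciliano and Szőnyi [11] proved that the Hermitian unital embeds uniquely in $\mathrm{PG}(2,q^2)$. Grundhöfer, Stroppel and Van Maldeghem [8] determined its embeddings in planes over arbitrary fields.
- Korchmáros and Siciliano [10] extended uniqueness in $\mathrm{PG}(2,q^2)$ to orthogonal Buekenhout–Metz unitals.

To my knowledge, neither the embeddings nor the full automorphism group of the Buekenhout–Tits design had been determined. Nor had the embeddings of non-Hermitian Buekenhout–Metz unitals over arbitrary fields.

Feet in orthogonal Buekenhout–Metz unitals were studied in [1], and then by Barwick, Jackson and Wild [3], who decided exactly when they form an arc. For even $q$ and a non-Hermitian unital, the feet of an affine point always do. For Buekenhout–Tits unitals, item 3 is the best result I know.

### New results

An *embedding* of a design in $\mathrm{PG}(2,K)$ is an injective map on points that sends each block into a line, and whose image is not contained in a line.

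**Theorem 1.** *Let $q>2$, let $U$ be an ovoidal Buekenhout–Metz unital in $\mathrm{PG}(2,q^2)$, and let $K$ be any field. Every embedding $\varphi:U\to \mathrm{PG}(2,K)$ has the form*
$$\varphi(X)=g(X^\theta),$$
*where $\theta:\mathbb F_{q^2}\to K$ is a field homomorphism and $g\in\mathrm{PGL}(3,K)$.*

The hypothesis $q>2$ is necessary, since the unital of order $2$ is $\mathrm{AG}(2,3)$.

**Corollary 2.** *For $U$ as above, every design isomorphism from $U$ onto any unital of $\mathrm{PG}(2,q^2)$ extends to a unique collineation. In particular, for $q=2^n$ with $n\geq 3$ odd:*

*(a) every unital of $\mathrm{PG}(2,q^2)$ that is isomorphic as a design to a Buekenhout–Tits unital is projectively equivalent to it;*

*(b) the full automorphism group of the Buekenhout–Tits design is its stabiliser in $\mathrm{P\Gamma L}(3,q^2)$, of order $2nq^2$.*

This strengthens items 1 and 2. To strengthen item 3 we need coordinates. Let $q=2^n$ with $n\ge3$ odd, and let $\sigma=2^{(n+1)/2}$. Choose $\epsilon\in\mathbb F_{q^2}$ with $\epsilon^q=\epsilon+1$, and put $\delta=\epsilon^{q+1}$. For $s,t\in\mathbb F_q$ put
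$$\pi(s+t\epsilon)=t,\qquad f(s+t\epsilon)=s^{\sigma+2}+t^\sigma+st.$$
The affine points of the Buekenhout–Tits unital are the $(x,y)$ with $\pi(y)=f(x)$ [5].

Let $P=(x_0,y_0)$ be an affine point off the unital, with $x_0=s_0+t_0\epsilon$. Define $\kappa\in\mathbb F_q^*$ by $\kappa^{\sigma+2}=\pi(y_0)+f(x_0)$, and put
$$b=(\kappa+s_0)^\sigma,\qquad A=1+b+\delta b^2,\qquad B=\kappa^\sigma/A,\qquad C=\delta\kappa^{2\sigma}/A .$$
Here $A=(1+b\epsilon)^{q+1}\ne0$. Let $\operatorname{Tr}$ be the absolute trace of $\mathbb F_q$, let $\chi=(-1)^{\operatorname{Tr}}$, and let $\operatorname{Kl}(C)=\sum_{x\in\mathbb F_q^*}\chi(Cx+1/x)$ be the Kloosterman sum. Write $\nu_k(P)$ for the number of lines containing exactly $k$ feet of $P$.

**Theorem 3.**

*(a) Always $\nu_3(P)\le1$, with equality if and only if $\operatorname{Tr}\big((C+1)/B^{\sigma+2}\big)=0$. Equality holds for exactly $q^4/2$ of the $q^4-q^3$ points $P$.*

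*(b) Exactly $q^3$ points have $B=1$. For these,*
$$\nu_3(P)=1,\qquad \nu_4(P)=\frac{q-3+\operatorname{Kl}(C)}8 .$$

*(c) For every other point, $\nu_4(P)=q/24+O(q^{3/4})$, with an absolute implied constant.*

*Hence, for all sufficiently large $q$, the feet of $P$ never form an arc. Their set of line intersection numbers is then exactly $\{0,1,2,3,4\}$ for $q^4/2$ points, and exactly $\{0,1,2,4\}$ for the others.*

I do not make the threshold for $q$ explicit. Some restriction is needed, since arcs occur for $q=8$ (Section 5.4).

## 2. Translations extend in every embedding

### 2.1 Coordinates

Let $q=p^n>2$, $F=\mathbb F_q$ and $E=\mathbb F_{q^2}$. Write $\bar x=x^q$ and $N(x)=x\bar x$. Fix an $F$-linear map $\pi:E\to F$ with kernel $F$, taking $\pi(y)=y+\bar y$ if $p=2$. Write $(x,y)$ for $(1,x,y)$, and put $P_\infty=(0,0,1)$.

Placing the vertex of the cone in the direction $\{0\}\times F$, we can write
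$$U=\{P_\infty\}\cup\{(x,y)\in E^2:\pi(y)=f(x)\}.$$
The graph of $f:E\to F$, together with the vertical point at infinity, is an ovoid in the projective closure of $E\times F$. The blocks through $P_\infty$ are the vertical blocks $V_x$, for $x\in E$. Each is fixed by the automorphisms
$$\tau_r:(x,y)\mapsto(x,y+r),\qquad r\in F.$$

We may take any affine point $(x_0,y_0)\in U$ as the origin. If its tangent has slope $m_0$, use the coordinates $(x-x_0,\ y-y_0-m_0(x-x_0))$. This preserves the form of $U$ and the maps $\tau_r$, and gives
$$f(0)=0,\qquad f(x)\neq0\quad(x\ne0).$$

For $v\in E^*$ put
$$\ell_v=\{m\in E:\pi(m/v)=f(1/v)\},\qquad \rho(v)=N(v)f(1/v)\ne0 .$$
For $x\neq0$ we have $(x,y)\in U$ if and only if $y/x\in\ell_{1/x}$.

The set $\ell_v$ is an affine $F$-line of $E$ that has direction $v$ and misses $0$. If $\ell_v=\ell_{v/\lambda}$ with $\lambda\in F^*$, then $f(\lambda/v)=\lambda f(1/v)$. This forces $\lambda=1$, because an ovoid has no three collinear points. So *the $\ell_v$ are exactly the $q^2-1$ lines of $E$ that miss $0$.*

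### 2.2 An extension lemma

**Lemma 4.** *Let $\varphi$ be an embedding in $\mathrm{PG}(2,K)$ of any $2$-$(q^3+1,q+1,1)$ design $\mathcal D$.*

*(a) Three points not on a block have non-collinear images.*

*(b) If an automorphism $\tau$ of $\mathcal D$ fixes a point $P$ and every block through $P$, then $\varphi\tau=g\varphi$ for some $g\in\mathrm{PGL}(3,K)$.*

*Proof.* (a) Otherwise the preimage $S$ of some line contains a block and a point off it. Since $S$ contains every block that it meets twice, $|S|\ge q^2+q+1$. Some point lies outside $S$, and each of the $q^2$ blocks through it meets $S$ at most once. This is a contradiction.

(b) Take $\varphi(P)=(0,0,1)$. For $X\ne P$ write
$$\varphi(X)=(u_1(X),u_2(X),\beta(X)),$$
scaled so that $u=(u_1,u_2)$ is constant on each block through $P$. By (a), different blocks through $P$ give linearly independent vectors $u$.

Let $Z$ be the space of functions $h:\mathcal D\setminus\{P\}\to K$ that agree, on each block missing $P$, with some linear form in $u$. It contains $u_1$, $u_2$, $\beta$ and $\beta\circ\tau$. The first three are linearly independent, by (a). We claim that $\dim Z\le3$.

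Choose a block $L$ missing $P$, and a point $X\neq P$ such that the block $PX$ misses $L$. This is possible because $q^2>q+1$. Suppose that $h\in Z$ vanishes at $X$ and at two points of $L$, and let $S$ be its zero set.

The set $S$ contains every block missing $P$ that it meets twice. So it contains $L$ and the $q+1$ blocks joining $X$ to $L$, and $|S|\ge q^2+q+1$. If some $Y\ne P$ were outside $S$, counting along the blocks through $Y$ would give $|S|\le(q^2-1)+(q-1)$. Hence $h=0$, which proves the claim.

Thus $\beta\circ\tau=e\beta+cu_1+bu_2$ for unique $e,c,b\in K$. Injectivity of $\varphi\tau$ gives $e\ne0$, so this formula defines $g$. ∎

### 2.3 A functional equation

Let $\varphi:U\to\mathrm{PG}(2,K)$ be an embedding. Until Section 4.2 we assume that $K$ is algebraically closed.

Choose coordinates with $\varphi(P_\infty)=(0,0,1)$ and $\varphi(0,0)=(1,0,0)$. Each line $y=mx$ with $m\neq0$ carries a block through the origin. By Lemma 4(a) there are therefore injective functions $a,M:E^*\to K$ such that
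$$\varphi(x,y)=\big(a(1/x),\,1,\,M(y/x)\big)\qquad(x\ne0).\tag{1}$$

Apply the last formula in the proof of Lemma 4 to $\tau_r$, taking $u=(1,0)$ on $V_0$. It gives $\varphi(0,r)=(1,0,c(r))$ and
$$M(m+rv)=e(r)M(m)+c(r)a(v)+b(r)\qquad(m\in\ell_v,\ r\in F).\tag{2}$$
In particular $c(r)\neq0$ for $r\ne0$. Uniqueness of the coefficients gives
$$e(r+s)=e(r)e(s),\quad c(r+s)=e(r)c(s)+c(r),\quad b(r+s)=e(r)b(s)+b(r).\tag{3}$$

## 3. Embeddings in characteristic $p$

Suppose that $\operatorname{char}K=p$, and regard $E$ as a subfield of $K$. Since $e(r)^p=1$, we have $e(r)=1$. So $b$ and $c$ are additive:
$$c(r)=\sum_{i=0}^{n-1}c_ir^{p^i},\qquad b(r)=\sum_{i=0}^{n-1}b_ir^{p^i}.$$

The next lemma uses the decomposition into monomials familiar from the theory of cyclic codes.

**Lemma 5.** *Let $h:E^*\to K$. Suppose that $r\mapsto h(m+rv)-h(m)$ is additive on $F$ whenever $m,v$ are $F$-independent. Then $h$ is a linear combination of $1$, the functions $m^{p^i}$ $(0\le i<2n)$ and, if $p=2$, the functions $N(m)^{2^i}$ $(0\le i<n)$.*

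*Proof.* The space of such functions is invariant under the substitutions $m\mapsto\gamma m$, for $\gamma\in E^*$. It is therefore spanned by the monomials $m^d$, $0\le d\le q^2-2$, that it contains. Fix such a $d$, and let $k\in\{1,\dots,q-1\}$ not be a power of $p$.

For $\omega\in E\setminus F$, the coefficient of $r^k$ in $(\omega+r)^d \bmod (r^q-r)$ vanishes. Hence
$$H(z)=\sum_{t=0}^{q}\binom d{k+t(q-1)}z^t$$
vanishes at every $z=\omega^{1-q}$, that is, at all $(q+1)$-th roots of unity other than $1$. So $H$ is a scalar multiple of $1+z+\dots+z^q$.

If $H\ne0$, the terms $t=k+1$ and $t=q$ show that $\binom d{kq+q-1}$ and $\binom d{(q-1)q+k}$ are nonzero modulo $p$. By Lucas' theorem both base-$q$ digits of $d$ then equal $q-1$, which is impossible. So $H=0$. Consequently every $l\ge1$ with $\binom dl\not\equiv0\pmod p$ is congruent to a power of $p$ modulo $q-1$.

Write $d$ as a sum of powers of $p$, with repetitions according to its base-$p$ digits. The last statement applies to $l=p^i+p^j$ for any two of the summands. Let $i',j'\in\{0,\dots,n-1\}$ be the residues of $i,j$ modulo $n$. Unless $p=2$ and $i'=j'$, the integer $p^{i'}+p^{j'}$ lies in $[2,q-1]$ and is not a power of $p$. Thus either $d$ has at most one summand, or $p=2$ and $d=2^i(q+1)$. ∎

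For $h:E^*\to K$ and $0\le j<n$, let
$$h^{[j]}(v)=-\sum_{\lambda\in F^*}\lambda^{-p^j}h(\lambda v).$$
This is the component of $h$ that is homogeneous of degree $p^j$ under $F^*$. As $q>2$, it is zero for constant $h$.

**Lemma 6.** *If $p=2$, then $(\rho^{2^i})^{[j]}=0$ for all $i,j$.*

*Proof.* We have $(\rho^{2^i})^{[j]}=(\rho^{[j-i]})^{2^i}$, with indices modulo $n$, so it suffices to treat $i=0$. Fix $v$, and write $g(\mu)=f(\mu/v)$ as a polynomial over $F$ of degree less than $q$. Then
$$\rho^{[j]}(v)=N(v)\sum_{\mu\in F^*}\mu^{2^j-2}g(\mu).\tag{4}$$

We use the classical fact, due to Segre and Bartocci, that such an oval polynomial has only even exponents, and recall its proof. The graph of $g$ and the vertical point at infinity form an oval. The line at infinity and the horizontal axis are tangents, so the nucleus is the horizontal point at infinity. Hence, for fixed $\mu$, the slopes $(g(\mu+\lambda)+g(\mu))/\lambda$ with $\lambda\in F^*$ run through $F^*$. Their sum is $0$. Expanding in $\lambda$ shows that the sum is also $g'(\mu)$. So $g'=0$.

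Thus $g$ involves only even exponents $k$ with $2\le k\le q-2$. For these, $k+2^j-2$ is not divisible by $q-1$. So the sum in (4) vanishes. ∎

We now determine $\varphi$.

**Step 1: $c$ is a monomial.** By (2) and Lemma 5,
$$M=\text{const}+\sum_{i=0}^{n-1}L_i,\qquad L_i(m)=A_im^{p^i}+A_i'\bar m^{p^i}+G_{i-1}N(m)^{p^{i-1}}.$$
Here $i-1$ is read modulo $n$, and all $G_i$ are zero if $p$ is odd. Each $L_i$ is homogeneous of degree $p^i$ under $F^*$.

If $p=2$ and $m\in\ell_v$, then $N(m+rv)=N(m)+r\rho(v)+r^2N(v)$. So for every $p$, comparing coefficients of $r^{p^i}$ in (2) gives
$$L_i(v)+G_i\rho(v)^{p^i}=c_ia(v)+b_i.\tag{5}$$
Taking homogeneous components and using Lemma 6, we obtain
$$L_i=c_ia^{[i]},\qquad c_ia^{[j]}=0\quad(i\neq j).$$

Since $M$ is not constant, some $L_j$ is nonzero. Then $c_j\ne0$ and $a^{[j]}\ne0$. It follows that $c_i=0$ and $L_i=0$ for all $i\neq j$. In particular $c(r)=c_jr^{p^j}$. By linear independence of monomials, also $G_i=0$ for $i\ne j-1$.

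**Step 2: the last norm term vanishes.** Step 1 applies with any affine point of $U$ as origin. An affine coordinate on a line with $\varphi(P_\infty)$ removed is unique up to an affine substitution. So on every vertical block, the increment $r\mapsto c(r)a(v)+b(r)$ is a scalar multiple of a single power $r^{p^k}$.

As $a$ is injective, we can choose $v$ with $c_ja(v)+b_j\neq0$. This forces $b_i=0$ for $i\neq j$. If $p=2$, then $n\ge2$, and (5) with $i=j-1$ now gives $G_{j-1}=0$.

Thus for every $p$, both $M$ and $a$ are non-constant affine functions of
$$L(m)=A_jm^{p^j}+A'_j\bar m^{p^j}.$$
After composing $\varphi$ with a projectivity, (1) becomes $\varphi(x,y)=(L(1/x),1,L(y/x))$.

**Step 3: $A_jA_j'=0$.** Take $\gamma\in E\setminus F$. The point $(0,\gamma)\notin U$ lies on $q^2-q$ secants, so some line $y=\mu x+\gamma$ carries a block. This block gives $q+1$ distinct values $v=1/x$ for which the points $(L(v),L(\gamma v))\in K^2$ are collinear.

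The pair $(L(v),L(\gamma v))$ is obtained from $(v^{p^j},\bar v^{p^j})$ by a linear map of determinant $A_jA_j'(\bar\gamma-\gamma)^{p^j}$. If this were nonzero, the $q+1$ values would satisfy a nontrivial equation $\alpha v+\alpha'v^q=\alpha''$. That is impossible, so $A_jA'_j=0$.

Hence $L$ is a nonzero multiple of a field homomorphism $\theta:E\to K$. After a further projectivity, $\varphi(X)=X^\theta$ for all $X\in U\setminus V_0$. Each point of $V_0$ is the intersection of two other blocks, whose image lines are now determined. So $\varphi(X)=X^\theta$ on all of $U$.

## 4. Completion of the proof of Theorem 1

### 4.1 Other characteristics are impossible

Suppose that $\operatorname{char}K\neq p$. If $e(r)=1$, then (3) gives $0=c(pr)=p\,c(r)$, so $r=0$. Thus $e$ embeds $(F,+)$ in $K^*$, and $(F,+)$ is cyclic. This is already a contradiction unless $q=p$ is an odd prime, which we now assume.

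Then $e(r)=\zeta^r$ for a primitive $p$-th root of unity $\zeta$. By the Barlotti–Panella theorem, every ovoid of $\mathrm{PG}(3,q)$ with $q$ odd is an elliptic quadric. So in our normalisation $f$ is a quadratic form, and $\ell_{-v}=-\ell_v$.

Put $\hat a=(c(1)a+b(1))/(1-\zeta)$ and $M^-(m)=M(-m)$. Iterating (2) with $r=1$ gives, for $m\in\ell_v$,
$$\begin{aligned}M(m+rv)&=\hat a(v)+\zeta^r\big(M(m)-\hat a(v)\big),\\ M^-(m+rv)&=\hat a(-v)+\zeta^r\big(M^-(m)-\hat a(-v)\big).\end{aligned}\tag{6}$$
In particular, every linear combination of $1,M,M^-$ is either constant or injective on each $\ell_v$.

**Claim.** *The functions $1,M,M^-$ are linearly dependent, except possibly when $p=3$ and $U$ is Hermitian.*

*Proof.* Suppose that they are independent.

*Case $p\ge5$.* The injective map $\Psi=(M,M^-):E^*\to K^2$ sends each $\ell_v$ into a line. We first show that this line contains no $\Psi(X)$ with $X\notin\ell_v$.

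Otherwise a nonzero combination $h$ of $1,M,M^-$ vanishes on $\ell_v\cup\{X\}$. It then vanishes on all lines through $X$, except possibly the line through $0$ and the parallel to $\ell_v$. Every other point of $E^*$ lies on a line missing $0$ and $X$, and that line has at least $p-2\ge2$ zeros of $h$. So $h=0$, a contradiction.

Now fix $m\in\ell_v$. By (6),
$$\Psi(m+rv)-\Psi(2m)=s_1+\zeta^rt_1,\qquad \Psi(-m+3rv)-\Psi(2m)=s_2+\zeta^{-3r}t_2,$$
with $s_i,t_i\in K^2$ and $t_i\ne0$. For $r\neq0$, the points $2m$, $m+rv$ and $-m+3rv$ lie on a line missing $0$. So the determinant of the two displayed vectors vanishes for $r\neq0$.

This determinant is a combination of the four distinct characters $1,\zeta^r,\zeta^{-2r},\zeta^{-3r}$. A nonzero function supported at $r=0$ involves all $p\geq5$ characters. So all four coefficients vanish, and in particular $\det(s_1,t_2)=\det(t_1,t_2)=0$. Thus $s_1\in Kt_1$, and $\Psi(2m)$ lies on the line containing $\Psi(\ell_v)$. This is a contradiction.

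*Case $p=3$.* The function $w=M+M^-$ is even and non-constant. So it is a function on the four one-dimensional subspaces of $E$. Any three of these meet a common $\ell_v$, and hence $w$ takes four distinct values.

Let $m,m'$ be $F$-independent. The line through them is $\ell_{\varepsilon(m'-m)}$, where
$$\varepsilon=\pi(m\bar m')/\rho(m'-m)\in\{\pm1\}.$$
Its third point is $-m-m'$, so (6) gives
$$\frac{w(m+m')-w(m)}{w(m')-w(m)}=1+\zeta^{\varepsilon}.$$
Replacing $m'$ by $-m'$ changes the left side, and therefore changes the sign of $\varepsilon$. Thus $\rho(m'-m)=\rho(m'+m)$ for all independent $m,m'$. So $\rho$ is constant, $f=\pm N$, and $U$ is Hermitian. ∎

The vertical blocks correspond to distinct lines of the pencil at $\varphi(P_\infty)$, which is a copy of $\mathrm{PG}(1,K)$. We show that every permutation $V_x\mapsto V_{x+x_0}$ is induced by an element of $\mathrm{PGL}(2,K)$.

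Outside the exceptional case of the Claim, $M^-=\alpha M+\gamma$ with $\alpha\ne0$. Then (6) gives $\hat a(-v)=\alpha\hat a(v)+\gamma$. Since $c(1)\ne0$, the permutation $V_x\mapsto V_{-x}$ is induced by a projectivity of the pencil. Varying the origin gives all the permutations $V_x\mapsto V_{2x_0-x}$, and their products give the translations.

In the exceptional case, the elations preserving $U$ generate $\mathrm{PSU}(3,3)$. By Lemma 4(b), every element of this group is induced by a projectivity of $\mathrm{PG}(2,K)$. The stabiliser of $P_\infty$ supplies the required translations.

In both cases $\mathrm{PGL}(2,K)$ contains $C_p\times C_p$. An element of order $p\neq\operatorname{char}K$ has exactly two fixed points, and a group of odd order commuting with it fixes both. So $C_p\times C_p$ embeds in $K^*$, which is impossible.

### 4.2 Arbitrary fields, and Corollary 2

Let $K$ be any field. Sections 3 and 4.1 give $\varphi(X)=g(X^\theta)$ over the algebraic closure of $K$. Choose a quadrangle in $U$. Change coordinates over $E$ and over $K$ so that this quadrangle and its image are the standard frames. Then $g=1$.

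All points of $U$ are therefore defined over the subfield $\theta^{-1}(K)$ of $E$. A plane over a proper subfield has at most $q^2+q+1<|U|$ points. Hence $\theta(E)\subseteq K$, and Theorem 1 is proved. ∎

For Corollary 2, take $K=E$. The same count shows that a collineation fixing $U$ pointwise is trivial, which gives uniqueness. A collineation maps a Buekenhout–Tits unital to a Buekenhout–Tits unital. So (a) and (b) follow from items 1 and 2 of Section 1. ∎

## 5. Proof of Theorem 3

We use the notation introduced before Theorem 3, together with $F$, $E$ and $N$. On $F$ we have $x^{\sigma^2}=x^2$, and the power maps with exponents $\sigma-1$ and $\sigma+1$ are mutually inverse. The map $x\mapsto x^\sigma+x$ is two-to-one onto the elements of trace zero. Also $\operatorname{Tr}1=\operatorname{Tr}\delta=1$ and $N(s+t\epsilon)=s^2+st+\delta t^2$. We write $f(s,t)$ for $f(s+t\epsilon)$.

### 5.1 Reduction to the fibres of one function

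The reduction to a pencil of lines, and the parametrisation of the oval in a special case, come from [6]. We carry them out for every $P$.

For $x_0=s_0+t_0\epsilon$ and $X=S+T\epsilon$, direct expansion gives
$$f(x_0+X)=f(x_0)+\pi(\bar x_0X)+f(S,T+s_0^\sigma S).\tag{7}$$
Also $f(\kappa S,\kappa^{\sigma+1}T)=\kappa^{\sigma+2}f(S,T)$. Since $f(1,T)$ has trace $1$ and $f(0,T)=T^\sigma$, the function $f$ vanishes only at $0$. So (7) shows that the tangent at a point $(x,y)$ of the unital has slope $\bar x$.

The feet of $P=(x_0,y_0)$ are therefore the points $(x_0+X,\ y_0+\bar x_0X+N(X))$ with $X$ in
$$\Omega=\{S+T\epsilon: f(S,T+s_0^\sigma S)=\kappa^{\sigma+2}\}.$$
Thus the set of feet is affinely equivalent to $\{(X,N(X)):X\in\Omega\}$. By (7), $\Omega$ is the projection of a non-vertical plane section of the ovoid. So no three of its points lie on an $F$-line.

A vertical line contains at most one point $(X,N(X))$. If such a point lies on $Y=mX+c$ with $m\ne0$, then $X$ lies on the $F$-line $\pi(mX+c)=0$. So only horizontal lines can contain more than two of these points.

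Put $d(w)=1+w+w^{\sigma/2}$. It has trace $1$, so it is nonzero on $F$. Expansion gives
$$w^{\sigma+2}+(w^\sigma+1)d(w)^2+(w^2+w)d(w)^\sigma=d(w)^{\sigma+2}.$$
So the $q+1$ distinct pairs $(1,1)$ and $(w,w+1)/d(w)$, for $w\in F$, satisfy $f=1$. As $|\Omega|=q+1$, it consists of
$$X_\infty=\kappa(1+b\epsilon),\qquad X_w=\kappa\,\frac{(1+b\epsilon)w+\kappa^\sigma\epsilon}{d(w)}\quad(w\in F).$$
Their norms are $N(X_w)=\kappa^2A\,R(w)$, where
$$R(w)=\frac{w^2+Bw+C}{w^2+w^\sigma+1},\qquad R(\infty)=1 .$$
Hence, *for $k\ge3$, the number $\nu_k(P)$ is the number of fibres of $R$ of size $k$.*

Each pair $(\kappa,s_0)\in F^*\times F$ arises from $q^2$ points $P$, and $(\kappa,s_0)\mapsto(B,b)$ is a bijection of $F^*\times F$. Moreover $C/B^2=\delta+\delta b+(\delta b)^2$. So the pairs $(B,C)$ that occur are exactly those with
$$B\ne0,\qquad\operatorname{Tr}(C/B^2)=1,\tag{8}$$
and each occurs for $2q^2$ points.

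### 5.2 Exact counts

For $w\in F$, the equation $R(w)=\lambda$ reads
$$(\lambda+1)w^2+\lambda w^\sigma+Bw=C+\lambda.\tag{9}$$
Its left side is additive, so the number of solutions is $0$ or a power of $2$.

**Three-secants.** A fibre of size $3$ must contain $\infty$, so it has $\lambda=1$. Substituting $w=B^{\sigma+1}\xi$ then turns (9) into $\xi^\sigma+\xi=(C+1)/B^{\sigma+2}$. This fibre therefore has size $3$ or $1$, according to the criterion in (a).

For $B\ne1$, the functionals $C\mapsto\operatorname{Tr}(C/B^2)$ and $C\mapsto\operatorname{Tr}(C/B^{\sigma+2})$ are independent. So $q/4$ values of $C$ satisfy both (8) and the criterion. For $B=1$, all $q/2$ values allowed by (8) satisfy the criterion; they account for $q^3$ points. The total number of points with a three-secant is
$$2q^2\big((q-2)q/4+q/2\big)=q^4/2 .$$
This proves (a).

**Four-secants.** Let $\lambda\neq1$. Under the trace form, the orthogonal complement of the image of the left side of (9) is
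$$J_\lambda=\{x\in F:B^2x^2+(\lambda x)^\sigma+(\lambda+1)x=0\}.$$
So (9) has $|J_\lambda|$ solutions if $\chi((C+\lambda)x)=1$ for all $x\in J_\lambda$, and none otherwise.

For $0\ne x\in J_\lambda$, define $z\neq0$ by $z^\sigma=(\lambda+1)x$, and put $W=(z/(Bx)^\sigma)^{\sigma+1}$. Then $x\xi\in J_\lambda$ if and only if
$$B^2x^2(\xi^\sigma+\xi)^\sigma+z^\sigma(\xi^\sigma+\xi)=0,$$
that is, $\xi^\sigma+\xi\in\{0,W^\sigma\}$. So $|J_\lambda|=4$ if $\chi(W)=1$, and $|J_\lambda|=2$ otherwise. It follows that
$$\sum_{0\ne x\in J_\lambda}(1+\chi(W))\big(1+3\chi((C+\lambda)x)\big)$$
equals $24$ if (9) has four solutions, and $0$ otherwise.

The pairs $(\lambda,x)$ with $\lambda\ne1$ and $x\ne0$ correspond bijectively to the pairs $(x,z)\in(F^*)^2$. Put $t=z+Bx$. The condition $x\in J_\lambda$ becomes $t^\sigma+t=(B+1)x$. Summing over $\lambda$ gives
$$24\,\nu_4(P)=\sum_{\substack{t^\sigma+t=(B+1)x\\ x\ne0,\ t\neq Bx}}(1+\chi(W))\big(1+3\chi((B+C+1)x+t)\big).\tag{10}$$

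Suppose that $B=1$. Then $t\in\{0,1\}$, and $\chi(C)=-1$ by (8).

- For $t=0$ we have $W=1/x$. These terms contribute $q-5+3\operatorname{Kl}(C)$.
- For $t=1$ we have $W=x^{-1}+x^{-2}+x^{-\sigma-1}+x^{-\sigma-2}$, which has trace $0$. These terms contribute $2\sum_{x\neq0,1}(1-3\chi(Cx))=2(q-2)$.

The total is $3(q-3+\operatorname{Kl}(C))$, which proves (b).

### 5.3 The case $B\neq1$

Now $x=(t^\sigma+t)/(B+1)$ and $z=(Bt^\sigma+t)/(B+1)$. We have
$$\chi((B+C+1)x+t)=\chi(\eta t),\qquad \eta=d\Big(\frac{B+C+1}{B+1}\Big)\ne0 .$$
Put $k=(B+1)/B^{\sigma+2}\neq0$. For $h\in F$ define
$$g_h(X,Y)=hXY+\frac{k(BX+1)(B^\sigma Y+1)}{XY(X+1)^2(Y+1)},\qquad S_h=\sum_{\xi\in F\setminus\{0,1\}}\chi\big(g_h(\xi,\xi^\sigma)\big).$$
Substituting $t=\xi^{\sigma+1}$, so that $t^\sigma=t\xi$, gives $W=g_0(\xi,\xi^\sigma)$. The sum (10) runs over $\xi\notin\{0,1,1/B\}$, and $\sum_{t\in F}\chi(\eta t)=0$. Hence
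$$24\,\nu_4(P)=q+S_0+3S_\eta+O(1).$$
Part (c) now follows from the next lemma.

**Lemma 7.** *$S_h=O(q^{3/4})$, uniformly in $h\in F$ and $B\in F\setminus\{0,1\}$.*

We use three published results about a variety $\mathcal X$ over $\mathbb F_q$. Let $\mathrm{Fr}$ be its Frobenius endomorphism, and $H^i_c$ its compactly supported $\ell$-adic cohomology over $\overline{\mathbb F}_q$.

- **Deligne [4].** The eigenvalues of $\mathrm{Fr}$ on $H^i_c$ are algebraic numbers of absolute value at most $q^{i/2}$.
- **Katz [9].** For affine $\mathcal X$, the sum $\sum_i\dim H_c^i$ is bounded in terms of the number of variables and the number and degrees of the defining equations.
- **Fujiwara [7]; see also [13].** If $\Phi$ is a finite endomorphism defined over $\mathbb F_q$, then for all large $j$ the number of fixed points of $\Phi\,\mathrm{Fr}^j$ is the alternating sum of its traces on the $H^i_c$.

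*Proof.* We use a square root of Frobenius, as in the construction of the Suzuki groups. Write $g=g_h$ and $g^*(X,Y)=g^\sigma(Y,X^2)$, where $\sigma$ acts on the coefficients. Let $\mathcal X$ be the affine surface
$$Z+Z'=g(X,Y),\qquad Z'+Z^2=g^*(X,Y),\qquad XY(X+1)(Y+1)\neq0 .$$
It is the étale double cover $Z^2+Z=g+g^*$ of an open subset of the plane.

Along $X=0$, the function $g+g^*$ has a double pole with leading coefficient
$$\frac{k^\sigma(B^\sigma Y+1)}{Y(Y+1)^2}.$$
This coefficient has a simple pole at $Y=0$, so it is not a square in $\overline F(Y)$. Hence $g+g^*$ is not of the form $H^2+H$ with $H\in\overline F(X,Y)$. So $\mathcal X$ is geometrically irreducible.

Define
$$\Phi(X,Y,Z,Z')=\big(Y^{\sigma/2},\,X^\sigma,\,Z'^{\,\sigma/2},\,Z^\sigma\big).$$
Raising the first defining equation to the power $\sigma$, and the second to the power $\sigma/2$, shows that $\Phi$ preserves $\mathcal X$. Since $\sigma^2/2=q$, we have $\Phi^2=\mathrm{Fr}$. So $\Phi$ is finite of degree $q$.

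The fixed points of $\Phi$ are the points $(\xi,\xi^\sigma,z,z^\sigma)$ with $\xi\in F\setminus\{0,1\}$, $z\in F$ and $z+z^\sigma=g(\xi,\xi^\sigma)$. Writing $T_m$ for the number of fixed points of $\Phi^m$, we get
$$T_1=q-2+S_h.$$

Let $\alpha_{ij}$ be the eigenvalues of $\Phi$ on $H^i_c$. By Deligne's theorem they are algebraic, with $|\alpha_{ij}|\le q^{i/4}$. By Fujiwara's theorem,
$$T_m=\sum_{i,j}(-1)^i\alpha_{ij}^m$$
for all large odd $m$.

This formula also holds for $m=1$. Let $m$ be a large prime that splits completely in the number field generated by the $\alpha_{ij}$. Counting orbits of $\Phi$ gives $T_m\equiv T_1\pmod m$. Also $\alpha_{ij}^m\equiv\alpha_{ij}$ modulo each prime above $m$. So $T_1-\sum(-1)^i\alpha_{ij}$ is divisible by infinitely many primes, and is therefore zero.

The space $H^4_c$ is one-dimensional, and $\Phi$ acts on it by its degree $q$. The other eigenvalues have absolute value at most $q^{3/4}$. By Katz's theorem their number is bounded by an absolute constant. So $T_1=q+O(q^{3/4})$. ∎

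### 5.4 Conclusion

By (b), (c) and Weil's bound $|\operatorname{Kl}(C)|\le2\sqrt q$, every $P$ has $\nu_4(P)>0$ once $q$ is large. Lines through $P$ give the intersection numbers $0$ and $1$. Since $\nu_3\le1$ and $\nu_4\le(q+1)/4$, we also have
$$\nu_2=\binom{q+1}2-3\nu_3-6\nu_4>0 .$$
Together with (a), this proves the last assertion of Theorem 3. ∎

**Remark (arcs for $q=8$).** Here $\sigma=4$. A fibre of size four is one of the $14$ affine $\mathbb F_2$-hyperplanes of $\mathbb F_8$. It determines the quartic (9) up to a scalar, and hence determines $(\lambda,B,C)$. Since $\sum_{\operatorname{Tr}C=1}\operatorname{Kl}(C)=q/2$, part (b) shows that three of these hyperplanes occur with $B=1$. At most $11$ remain for the $12$ pairs $(B,C)$ that have no three-secant. So for $q=8$ the feet of some points do form an arc.
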